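\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\EE{{\mathbb E}(\kappa,\tau)}
\def\nil{{\mathrm{Nil}}}
\def\area{\mathop{\mathrm{Area}}}
\def\per{\mathop{\mathrm{Per}}}
\def\dv{\mathop{\mathrm{div}}}

\begin{document}

\title{Sharp Willmore inequalities in three-dimensional spaces with
four-dimensional isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}
\label{sec1}

The subject of this paper is the analog of the Willmore inequality
$\frac14\int H^2d\mu\geq\pi$ for the simply connected homogeneous
three-manifolds with four-dimensional isometry group. These are the
spaces $\EE$, $\kappa\neq4\tau^2$, fibred with bundle curvature $\tau$
over a surface of constant curvature $\kappa$. They comprise the Berger
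spheres and the Thurston geometries $S^2\times\R$, $H^2\times\R$, $\nil$
and $\widetilde{SL_2(\R)}$.

Starting from the Dirac operator of the Weierstrass representation,
Berdinsky and Taimanov \cite{BT05,BT07} introduced the spinor energy of
a surface. In the form given by Berdinsky and Vyatkin \cite{BV} for all
$\kappa$ and $\tau$, and with the normalization of \cite{BT07}, it is
\begin{equation}
\label{energy}
E(M)=\frac1{16}\int_M\left(4H^2+\kappa+(\kappa-4\tau^2)n_3^2\right)d\mu,
\end{equation}
where $n_3$ is the vertical component of the unit normal. Nonminimal
constant mean curvature (cmc) spheres are critical points of $E$ with
$E=\pi$, and they minimize $E$ among spheres of revolution
\cite{BT07,B,BV}. In \cite[\S\S 5, 6.2]{BT07} it was proposed, for
$\nil$ and for $S^2\times\R$, that they are minima without any symmetry
assumption. More generally, Taimanov \cite{T} suggested that a
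homogeneous space should carry a functional of Willmore type which is
constant on the isoperimetric spheres and is minimized by them, at least
locally. The isoperimetric conjecture for $\nil$ stated in \cite{BT07}
has recently been proved by Espinar and Mira \cite{EM}. For the
minimization problem we know of no published result beyond surfaces of
revolution.

We solve this problem in all four Thurston geometries. The answer
depends on the sign of $\kappa$.

\begin{itemize}
\item
{\sl In $S^2\times\R$ the conjecture of \cite{BT07} is true, and in every
genus. Each null-homologous closed immersed surface has $E\geq\pi$, with
equality only for cmc spheres} (Theorem \ref{thm1}). In each positive
genus the infimum is $\pi$ and is not attained.

\item
{\sl In the Berger spheres with $\kappa>4\tau^2$ the cmc spheres are the
only minima of $E$ among immersed spheres} (Theorem \ref{thm2}).

\item
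{\sl In $\nil$, $H^2\times\R$ and $\widetilde{SL_2(\R)}$ each closed
immersed surface satisfies
\begin{equation}
\label{F}
F(M)=\frac18\int_M(4H^2+\kappa)_+\,|n_3|\,d\mu\geq\pi,
\end{equation}
with equality only for cmc spheres} (Theorem \ref{thm3}). Here
$a_+=\max(a,0)$. For $\nil$ this reads $\int H^2|n_3|\,d\mu\geq2\pi$.
The inequality also holds for null-homologous spheres when $\kappa>0$,
so a functional with the properties suggested in \cite{T} exists in
every $\EE$.

\item
{\sl In these three geometries the integrand has to degenerate at
vertical planes. No functional $\int\Psi(H,n_3)\,d\mu$ with $\Psi$
smooth and $\Psi_{HH}>0$ has all cmc spheres as local minima} (Theorem
\ref{thm4}). This applies in particular to $E$.
\end{itemize}

In \S\ref{sec2} we express $E$ through the Dirichlet energy of a Gauss
map with values in $S^3$. The area of this map is estimated by Morse
theory in \S\ref{sec3} and by the isoperimetric inequality in
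\S\ref{sec4}. The functional $F$ is treated in \S\ref{sec5}, and
\S\ref{sec6} lists the cases that remain open. A second variation is
computed in \S\ref{sec7}.

\section{The spinor energy and the Gauss map}
\label{sec2}

\subsection{Surfaces in $\EE$}

Unless stated otherwise, a surface is a smooth immersion $f:M\to\EE$ of
a closed connected oriented two-manifold. We write $p$ for the
composition of $f$ with the projection to the base. The unit vertical
Killing field $\xi$ satisfies $\nabla_X\xi=\tau X\times\xi$. Let $n$ be
the unit normal and put
$$
c=\kappa-4\tau^2,\quad n_3=\langle n,\xi\rangle,\quad T=\xi-n_3n,\quad
JX=n\times X,\quad SX=-\nabla_Xn,
$$
so that $2H=\mathrm{Tr}\,S$. We use the structure equations \cite{D}
\begin{equation}
\label{structure}
K=\det S+\tau^2+cn_3^2,\qquad \nabla n_3=-(S+\tau J)T,\qquad
\dv T=2Hn_3,
\end{equation}
where $K$ is the intrinsic curvature. Since
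$\mathrm{Ric}(n,n)=2\tau^2+c|T|^2$, the Jacobi operator is $L=\Delta+P$
with
\begin{equation}
\label{P}
P=|S|^2+2\tau^2+c|T|^2=4H^2+\kappa+cn_3^2-2K .
\end{equation}
On an open set where $H$ is constant we have $Ln_3=0$. By the
Gauss--Bonnet theorem,
\begin{equation}
\label{EP}
16E(M)=\int_MP\,d\mu+4\pi\chi(M).
\end{equation}

Let $z$ be a conformal parameter, $e^{2\alpha}dzd\bar z$ the metric,
$A=\langle Sf_z,f_z\rangle$ and $Z_3=\langle\xi,f_z\rangle$. The
Abresch--Rosenberg differential is $Qdz^2$, where
$Q=2(H+i\tau)A-cZ_3^2$. On any surface (see \cite{FM,AlR})
\begin{equation}
\label{complex}
\begin{split}
4|Z_3|^2=e^{2\alpha}|T|^2,&\qquad
\partial n_3=-(H-i\tau)Z_3-2e^{-2\alpha}A\bar Z_3,\\
\bar\partial Q&=2A\,\bar\partial H+e^{2\alpha}(H+i\tau)\,\partial H .
\end{split}
\end{equation}
Hence at points where $Q=0$ and $H+i\tau\neq0$ we have
\begin{equation}
\label{dn3}
\partial n_3=-\frac{kZ_3}{4(H+i\tau)},\qquad
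k=4(H^2+\tau^2)+c|T|^2=4H^2+\kappa-cn_3^2 .
\end{equation}

We need the following known facts \cite{AR04,AR05,Tor}.
\begin{itemize}
\item
{\sl A sphere $S_H$ of constant mean curvature $H$ exists exactly when
$4H^2+\kappa>0$. It is unique up to isometries, is a surface of
revolution, and has $Q=0$. For $H\neq0$ it consists of two graphs over a
geodesic disc, joined along the equator $n_3=0$. The minimal sphere of a
Berger sphere covers almost every point of the base twice. In
$S^2\times\R$ every closed cmc surface with $Q=0$ is one of the $S_H$.}
\end{itemize}

The next statement is a special case of results in \cite{AlR}. We
include the short proof.

\begin{proposition}
\label{propQ}
If $c>0$ and $Q\equiv0$, then $H$ is constant.
\end{proposition}

{\it Proof.} Otherwise there is an open set on which $dH\neq0$ and
$H\neq0$. There $\bar\partial Q=0$ gives $2|A|=e^{2\alpha}|H+i\tau|$, and
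then $Q=0$ gives $4(H^2+\tau^2)=c(1-n_3^2)$. By \eqref{dn3},
$\partial n_3=-2(H-i\tau)Z_3$. Differentiating the previous identity we
get $2H\partial H=cn_3(H-i\tau)Z_3$. It follows that
$2A\bar\partial H=e^{2\alpha}(H+i\tau)\partial H$. Thus
$\bar\partial Q=2e^{2\alpha}(H+i\tau)\partial H\neq0$, a contradiction.

\subsection{The Gauss map for $\kappa>4\tau^2$}

Let $c>0$ and let ${\mathfrak g}$ be the four-dimensional space of
Killing fields. For $Y\in{\mathfrak g}$ write
$\nabla_XY=\omega\times X$. Since $Y$ commutes with $\xi$, we have
$\omega\times\xi=\tau Y\times\xi$. Therefore $\omega=\tau Y+t\xi$ for
some function $t$. The identity $\nabla^2_{X,Z}Y=R(X,Y)Z$ for Killing
fields takes the form
$$
\nabla_X\omega=-\tau^2X\times Y-c\langle X\times Y,\xi\rangle\xi,
$$
and we obtain
$$
X(t)=-c\langle X\times Y,\xi\rangle,\qquad
X(|Y|^2)=2t\langle X\times Y,\xi\rangle .
$$
Thus $|Y|^2+t^2/c$ is constant and defines a Euclidean structure on
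${\mathfrak g}$. At each point $x$ the map
$Y\mapsto(Y(x),t(x)/\sqrt c)$ is an isometry of ${\mathfrak g}$ onto
$T_x\EE\oplus\R$.

We define the Gauss map $G:M\to S^3\subset{\mathfrak g}$ by
$$
\langle G,Y\rangle=\langle n,Y\rangle\quad\mbox{for all }Y\in{\mathfrak g},
$$
that is, $G=(n,0)$ in the above identification. For $S^2\times\R$ this
is the twisted normal map of Leite and Ripoll, whose relation to $Q$ is
known \cite{LR,RR}. We have
$$
X\langle n,Y\rangle=-\langle SX,Y\rangle-\langle\tau Y+t\xi,JX\rangle,
$$
which means that
\begin{equation}
\label{dG}
dG(X)=-\left((S+\tau J)X,\ \sqrt c\,\langle T,JX\rangle\right).
\end{equation}
Since $(S+\tau J)f_z=(H+i\tau)f_z+2e^{-2\alpha}Af_{\bar z}$, formula
\eqref{dG} yields
$$
|dG|^2=P,\qquad\langle G_z,G_z\rangle=Q .
$$
Let $\mathrm{Jac}\,G\geq0$ be the area element of $G$, and $\area(G)$
its integral. From \eqref{EP} we derive

\begin{proposition}
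\label{propG}
For $\kappa>4\tau^2$ every surface satisfies
\begin{equation}
\label{main}
16E(M)=\int_M\left(|dG|^2-2\,\mathrm{Jac}\,G\right)d\mu
+2\area(G)+4\pi\chi(M).
\end{equation}
The integrand is nonnegative and vanishes exactly where $Q=0$.
\end{proposition}

On a cmc sphere the rotation field is tangent, so $G$ takes values in a
great two-sphere. If $H+i\tau\neq0$, then $G$ is conformal with
$|dG|^2>0$, hence a diffeomorphism onto that sphere. This recovers the
value $E(S_H)=\pi$.

\section{Surfaces in $S^2\times\R$}
\label{sec3}

In this section $\kappa=1$, $\tau=0$, and $f=(p,h)$ with
$p:M\to S^2\subset\R^3$. We estimate $\area(G)$ by counting critical
points, following the scheme of Chern and Lashof \cite{CL}. Linear height
functions are replaced by the functions
$$
\phi_{b,v}=\sqrt{1-v^2}\;r_b+vh,\qquad b\in S^2,\ \ -1<v<1,
$$
where $r_b$ is the distance to $b$ in $S^2$. They have conical
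singularities over $\pm b$. Let $N(b,v)$ be the number of critical
points of $\phi_{b,v}$ on $M\setminus p^{-1}(\{b,-b\})$.

\subsection{An integral-geometric inequality}

\begin{proposition}
\label{propC}
For almost all $(b,v)$ these critical points are nondegenerate, and
$$
\int_{S^2\times(-1,1)}N(b,v)\,db\,dv\leq4\area(G).
$$
\end{proposition}

{\it Proof.} Put $s=|T|$ and $M_0=\{s>0\}$. On $M_0$ write $n=(se,n_3)$,
where $e\in T_pS^2$ is a unit vector. We use the frame $e_1=T/s$,
$e_2=Je_1=(e',0)$, in which $e'$ is orthogonal to $p$ and $e$. By
\eqref{dG},
\begin{equation}
\label{jac}
(\mathrm{Jac}\,G)^2=(\det S)^2+s^2(S_{11}^2+S_{12}^2).
\end{equation}
Consider the map
$$
\Phi:M_0\times(0,\pi)\to S^2\times(-1,1),\qquad
\Phi(x,r)=(b,v)=(p\cos r-e\sin r,\ n_3).
$$
The vector $\partial b/\partial r$ is a unit vector orthogonal to $e'$.
For $X$ tangent to $M$,
$$
\langle db(X),e'\rangle=\cos r\,\langle X,e_2\rangle+
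\frac{\sin r}{s}\langle SX,e_2\rangle,\qquad
dv(X)=-s\langle SX,e_1\rangle .
$$
So the Jacobian of $\Phi$ is $|sS_{11}\cos r+\det S\,\sin r|$. Its
integral over $0<r<\pi$ is $2\sqrt{(\det S)^2+s^2S_{11}^2}$. Let $m(b,v)$
be the number of points in $\Phi^{-1}(b,v)$. The area formula and
\eqref{jac} give $\int m\,db\,dv\leq2\area(G)$.

The ambient gradient of $\phi_{b,v}$ is the unit vector
$(\sqrt{1-v^2}\,\nabla r_b,v)$. It equals $n(x)$ exactly when
$\Phi(x,r)=(b,v)$ for some $r$, and then $r=r_b(p(x))$. Since
$\phi_{-b,-v}=\mathrm{const}-\phi_{b,v}$, we have
$N(b,v)=m(b,v)+m(-b,-v)$, and the inequality follows.

If $\Phi(x,r)=(b,v)$, the Hessian of $\phi_{b,v}|_M$ at $x$ is
$S+s\cot r\;e_2\otimes e_2$. Up to sign its determinant is the Jacobian
of $\Phi$ divided by $\sin r$. Sard's theorem now gives the
nondegeneracy. This proves the proposition.

\subsection{The number of critical points}

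The Morse inequality $N\geq4-\chi(M)$ may fail, because an extremum can
sit at a conical point. It is restored when $v$ and $-v$ are taken
together.

\begin{proposition}
\label{propM}
If $\deg p=0$, then for almost all $(b,v)$
$$
N(b,v)+N(b,-v)\geq2\,(4-\chi(M)).
$$
\end{proposition}

{\it Proof.} We may assume that $\pm b$ are regular values of $p$ and
that the critical points of $\phi_{b,\pm v}$ are nondegenerate. Put
$w=\sqrt{1-v^2}$. Near a point of $p^{-1}(b)$ the surface is a graph
$h=u(y)$ in normal coordinates centered at $b$, and
$$
\phi_{b,v}=w|y|+vu(y).
$$
Discarding finitely many values of $v$, we are in one of two cases.
\begin{itemize}
\item If $|v||\nabla u(0)|<w$, the point is a strict local minimum. We
call it a {\it pit}.
\item If $|v||\nabla u(0)|>w$, the point is not a local extremum.
\end{itemize}
In both cases there are no critical points in a punctured neighborhood.
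In the same way a point of $p^{-1}(-b)$ is either a strict local maximum
(a {\it peak}) or not a local extremum. The pits and peaks are the same
for $v$ and $-v$. Let $k_+$ and $k_-$ be their numbers.

At all these points replace $|y|$ by $\varepsilon\rho(|y|/\varepsilon)$.
Here $\rho$ is smooth and even, $\rho(r)=r$ for $r\geq1$, and $\rho''>0$
on $(-1,1)$. For small $\varepsilon$ this creates one nondegenerate
minimum near each pit, one nondegenerate maximum near each peak, and no
other critical points. Indeed, after rescaling and subtracting a constant
the function converges in $C^2$ to
$\pm w\rho(|y|)+v\langle\nabla u(0),y\rangle$, and the gradient of
$\rho(|y|)$ is a diffeomorphism of the open unit disc onto itself.

Let $l_+(v)$ and $l_-(v)$ be the numbers of local minima and maxima
among the $N(b,v)$ smooth critical points. The smoothed function is a
Morse function, so it has $l_++l_-+k_++k_--\chi(M)$ saddles. Therefore
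$$
N(b,v)=(2l_+(v)+k_+)+(2l_-(v)+k_-)-\chi(M).
$$
It suffices to prove that
\begin{equation}
\label{count}
l_+(v)+l_+(-v)+k_+\geq2,
\end{equation}
since the same argument applies to maxima.

For $k_+\geq2$ there is nothing to prove. For $k_+=0$ the global minima
of $\phi_{b,v}$ and $\phi_{b,-v}$ are smooth critical points, and
\eqref{count} holds. Let $k_+=1$ and let $x_0$ be the pit. Since
$\deg p=0$, there is a second point $x_1\in p^{-1}(b)$. Choose the sign
of $v$ so that $vh(x_1)\leq vh(x_0)$. Then
$\phi_{b,v}(x_1)\leq\phi_{b,v}(x_0)$, while $x_1$ is not a local minimum.
Hence the global minimum is not attained at $x_0$, and $l_+(v)\geq1$.
This proves \eqref{count} and the proposition.

\subsection{The minima of the spinor energy}

\begin{theorem}
\label{thm1}
Let $M$ be a closed surface of any genus immersed in $S^2\times\R$. If
$\deg p\neq\pm1$, in particular if $M$ is null-homologous, then
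$$
16E(M)=\int_M(4H^2+1+n_3^2)\,d\mu\geq16\pi,
$$
and equality holds exactly for the cmc spheres with $H\neq0$. If
$\deg p=\pm1$, then $E(M)\geq\pi/2$, with equality exactly for the slices
$S^2\times\{h\}$.
\end{theorem}

{\it Proof.} Let $\deg p=0$. The volume of $S^2\times(-1,1)$ is $8\pi$,
so Propositions \ref{propC} and \ref{propM} give
\begin{equation}
\label{CL}
\area(G)\geq2\pi\,(4-\chi(M)).
\end{equation}
By \eqref{main}, $16E\geq16\pi$. In the case of equality $Q\equiv0$. Then
$H$ is constant by Proposition \ref{propQ}, so $M$ is a cmc sphere, and
it is not a slice because $\deg p=0$. The converse was shown at the end
of \S\ref{sec2}.

Let $\deg p\neq0$. The Jacobian of $p$ is $|n_3|$, hence
$$
16E\geq2\int_M|n_3|\,d\mu\geq8\pi|\deg p| .
$$
Equality requires $n_3^2\equiv1$, which holds only for slices. The
theorem is proved.

\begin{corollary}
For each $g\geq1$ the infimum of $E$ over null-homologous surfaces of
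genus $g$ in $S^2\times\R$ equals $\pi$ and is not attained.
\end{corollary}

{\it Proof.} Fix $g+1$ disjoint discs of radius $2\delta$ in $S^2$, and
let $r$ be the distance to the center in each of them. Put
$u=\varepsilon\,\mathrm{arccosh}(r/\varepsilon)$ for
$\varepsilon\leq r\leq\delta$ and $u=\varepsilon\log(2/\varepsilon)$
outside the discs. In between, interpolate with first and second
derivatives $O(\varepsilon)$. The graphs $h=\pm u$ form an embedded
surface of genus $g$. On the necks
$2|H|=\frac\varepsilon r|\cot r-\frac1r|$, so $H=O(\varepsilon)$
everywhere. The area tends to $8\pi$ as $\varepsilon\to0$. Thus
$\limsup E\leq\pi$, and Theorem \ref{thm1} completes the proof.

\section{Spheres in the Berger spheres}
\label{sec4}

Let $\kappa>4\tau^2>0$ and let $M$ be a sphere. Extend $G$ to a smooth
map $\widetilde G$ of the three-ball into $S^3$. The volume enclosed by
$G$,
$$
V(G)=\int\widetilde G^*(d\mathrm{vol}_{S^3})\in\R/2\pi^2\Z,
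$$
does not depend on the extension.

\begin{proposition}
\label{propV}
For every immersed sphere $V(G)=\pi^2$, half the volume of $S^3$.
\end{proposition}

{\it Proof.} Consider a deformation of $f$. Its tangential part does not
change $V(G)$, so let the velocity be $un$. Then $\delta n=-\nabla u$.
Since $\langle\nabla_nY,n\rangle=0$ for Killing fields, we get
$\delta G=(-\nabla u,0)$. The tangent space to $S^3$ at $G$ is
$TM\oplus\R$. For a positive orthonormal frame $e_1,e_2$, formulas
\eqref{dG} and \eqref{structure} give
$$
\det(dG(e_1),dG(e_2),\delta G)=-\sqrt c\,\det((S+\tau J)T,\nabla u)
=\sqrt c\,\det(\nabla n_3,\nabla u).
$$
Therefore $\delta V=\pm\sqrt c\int_Mdn_3\wedge du=0$, and $V(G)$ is
invariant under regular homotopies.

The surface misses a point of $\EE\cong S^3$. By Smale's theorem
\cite{S}, any two immersions of $S^2$ into $\R^3$ are regularly
homotopic. So $f$ can be deformed into an arbitrarily small geodesic
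sphere. As its radius tends to zero, $G$ converges in $C^1$ to the
embedding $n\mapsto(n,0)$ of a great sphere, which encloses the volume
$\pi^2$. This proves the proposition.

We can now apply the isoperimetric inequality. Its use for bounding the
Willmore functional from below goes back to Ros \cite{Ros}, who applied
it to parallel surfaces.

\begin{theorem}
\label{thm2}
Every sphere immersed in a Berger sphere with $\kappa>4\tau^2$ has
$E\geq\pi$. Equality holds exactly for the cmc spheres.
\end{theorem}

{\it Proof.} The local degree $d(y)$ of $\widetilde G$ is an
integer-valued function of bounded variation on $S^3$. Its total
variation is at most $\area(G)$, and its integral is $\pi^2$ modulo
$2\pi^2$. For $j\in\Z$ let $v_j\in[0,\pi^2]$ be the smaller of the
volumes of $\{d\geq j\}$ and of its complement. Modulo $2\pi^2$ the
integral of $d$ is a sum of the numbers $\pm v_j$, hence
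$\sum v_j\geq\pi^2$.

The isoperimetric profile of $S^3$ is concave and equals $4\pi$ at the
volume $\pi^2$. By the coarea formula,
$$
\area(G)\geq\sum_j\per\{d\geq j\}\geq\frac{4\pi}{\pi^2}\sum_jv_j\geq4\pi .
$$
Now \eqref{main} gives $16E\geq16\pi$. Equality forces $Q\equiv0$, so $H$
is constant by Proposition \ref{propQ}. The converse was shown in
\S\ref{sec2}. The theorem is proved.

The restriction on the genus cannot be dropped in general. The minimal
Clifford torus has $n_3=0$ and area $16\pi^2|\tau|\kappa^{-3/2}$. Its
energy $\pi^2|\tau|/\sqrt\kappa$ is less than $\pi$ when
$\kappa>\pi^2\tau^2$.

\section{The Willmore inequality in the Heisenberg group and the other
fibred spaces}
\label{sec5}

\subsection{The shadow of a surface}

Suppose that the shadow $D=p(M)$ lies in a part of the base over which
the fibration is trivial with fibre $\R$. Let $h$ be a height function
there, so that $\xi(h)=1$. For a regular value $y\in D$ let $H^+(y)$ be
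the mean curvature at the highest point over $y$, with respect to the
downward normal. Let $H^-(y)$ be the mean curvature at the lowest point,
with respect to the upward normal. These functions are well defined
almost everywhere, because two graphs have the same second-order jet at
almost every point where they meet.

The next estimate extends the classical flux argument for graphs
\cite{He}. In $\R^3$ it is related to the recent bounds of Miura and of
Topping for the mean width by the total mean curvature (see the account
in \cite{MW}).

\begin{proposition}
\label{propS}
The set $D$ has finite perimeter, and $\per D\leq2\int_DH^\pm$.
\end{proposition}

{\it Proof.} We treat $H^+$; the other case is symmetric. Assume first
that $f$ is in general position. Then, outside a finite subset of the
base, the critical values of $p$ and the projections of double points
form finitely many disjoint smooth arcs. Over a point of an arc there is
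either one fold point of $p$ or one transverse crossing of two
nonvertical sheets.

On each component of the rest of $D$ the highest points form a smooth
graph. Let $W$ be the projection of its upward unit normal to the base.
Then $|W|\leq1$ and $\dv W=2H^+$. The field $W$ extends continuously to
the arcs from each side. We add up the divergence theorem over all
components. The finite set contributes nothing since $W$ is bounded. An
arc across which the top sheet continues smoothly also contributes
nothing. Two cases remain.

a) The top sheet ends in a fold over the arc. On the side covered by this
sheet, $W$ tends to the outward unit normal of the arc, and its flux is
the length of the arc. If the arc lies in $\partial D$, this is the whole
contribution. Otherwise the flux from the other side is at least minus
the length, so the sum is nonnegative. All arcs of $\partial D$ are of
this type.

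b) Two sheets $h=u_1$ and $h=u_2$ cross on top. Their fields are
$$
W_i=-\frac{q_i}{\sqrt{1+|q_i|^2}},\qquad q_i=\nabla u_i+\theta,
$$
where the vector field $\theta$ depends only on the fibration and on $h$.
The outward unit normal $\eta$ of the region $\{u_1>u_2\}$ is a positive
multiple of $q_2-q_1$. The map $q\mapsto q/\sqrt{1+|q|^2}$ is monotone, so
the total flux density $\langle W_1-W_2,\eta\rangle$ is nonnegative.

Thus $2\int_DH^+$ is at least the length of $\partial D$.

An arbitrary $f$ is a $C^\infty$-limit of immersions $f_j$ in general
position. At almost every point of the base we have $1_{D_j}\to1_D$ and
$1_{D_j}H_j^+\to1_DH^+$, with uniform bounds. The lower semicontinuity of
the perimeter finishes the proof.

\subsection{The minima of the functional $F$}

\begin{theorem}
\label{thm3}
Let $M$ be a closed surface immersed in $\EE$. Assume that $\kappa\leq0$,
or that $M$ is null-homologous in $S^2\times\R$, or that $M$ is a sphere
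in a Berger sphere. Then
$$
8F(M)=\int_M(4H^2+\kappa)_+\,|n_3|\,d\mu\geq8\pi,
$$
and equality holds exactly for the cmc spheres.
\end{theorem}

{\it Proof.} a) {\it The inequality.} In all cases $p$ has degree zero,
so almost every point of $D$ has at least two preimages. Let $a$ be the
area of $D$. The measure $|n_3|d\mu$ is the pull-back of the area of the
base.

If $\kappa>0$ and $D$ is the whole base, then $8F\geq2\kappa a=8\pi$. In
every other case Proposition \ref{propS} applies. For a Berger sphere we
first lift $M$ to the universal cover of the complement of a fibre. We
have $a>0$, since $n_3\neq0$ at a maximum of $h$. The isoperimetric
inequality in the base states that $(\per D)^2\geq4\pi a-\kappa a^2$.
Together with the Cauchy--Schwarz inequality it gives
\begin{equation}
\label{chain}
8F\geq\sum_\pm\int_D\left(4(H^\pm)^2+\kappa\right)
\geq2\left(\frac{(\per D)^2}{a}+\kappa a\right)\geq8\pi .
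\end{equation}

b) {\it Cmc spheres give equality.} For $H\neq0$ the shadow is a disc.
Integrating $\dv T=2Hn_3$ over a hemisphere, we get $\per D=2|H|a$. So
\eqref{chain} is a chain of equalities, and $a=4\pi/(4H^2+\kappa)$. For
the minimal sphere of a Berger sphere, $8F=2\kappa a=8\pi$.

c) {\it Equality implies that $H$ is constant.} Let $F=\pi$. Then over
almost every point of $D$ we have $4H^2+\kappa=4\pi/a$ at two preimages
and $4H^2+\kappa\leq0$ at all others. By continuity,
$(4H^2+\kappa)_+$ takes only the values $4\pi/a$ and $0$ on the open set
$\{n_3\neq0\}$.

Let $O$ be a component of $\{4H^2+\kappa>0\}$ on which $n_3$ is not
identically zero. On $O\cap\{n_3\neq0\}$ the function $H$ is locally
constant, so $Ln_3=0$ there. This equation also holds in the interior of
$\{n_3=0\}$, and hence on all of $O$. By unique continuation the zero set
of $n_3$ is nowhere dense in $O$. Thus $4H^2+\kappa=4\pi/a$ on the
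closure of $O$. So $O$ is closed, $O=M$, and $H$ is constant. This
settles the case of the Berger spheres.

d) {\it The surface is a sphere.} In the remaining cases $H\neq0$. For
$\kappa\leq0$ this follows from $4H^2+\kappa>0$, and in $S^2\times\R$ the
only closed minimal surfaces are slices. By the equality case of the
isoperimetric inequality, $D$ agrees up to a null set with a closed disc
$D_0$ of area $4\pi/(4H^2+\kappa)$. This disc is the shadow of a sphere
$S_{|H|}$. The set $p(\{n_3\neq0\})$ is open and is dense in $D$, so
$D\subset D_0$.

Place the closed upper hemisphere of $S_{|H|}$ above $M$ and lower it
until it first touches $M$. The two surfaces are tangent at the point of
contact. If this point is on the equator, the reason is that $M$ lies in
the solid cylinder over $D_0$. Near the point, $M$ is a normal graph over
$S_{|H|}$. Over the upper hemisphere it lies on the inner side, and its
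mean curvature with respect to the inner normal is at most $|H|$. By the
strong maximum principle, or by the Hopf boundary lemma at the equator,
the surfaces share an open piece. Both are real analytic, so $M$ covers
$S_{|H|}$ and hence coincides with it. The theorem is proved.

The proof also works in $\R^3$, with any unit vector in the role of
$\xi$. The average of $|n_3|$ over all such vectors is $\frac12$. So the
average of \eqref{F} is exactly the classical inequality
$\frac14\int H^2d\mu\geq\pi$.

\subsection{Nondegenerate functionals}

For $\kappa\leq0$ put $H_*=\frac12\sqrt{-\kappa}$. We orient the cmc
spheres by the inner normal, so that $H>H_*$.

\begin{theorem}
\label{thm4}
Let $\kappa\leq0$ and $(\kappa,\tau)\neq(0,0)$. Let $\Psi(H,v)$ be a
smooth function on $\R\times[-1,1]$ with $\Psi_{HH}(H_*,0)>0$. Then some
cmc sphere in $\EE$ is not a local minimum of $\int\Psi(H,n_3)\,d\mu$.
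\end{theorem}

{\it Proof.} Suppose that all cmc spheres are local minima.

a) We first use that they are critical points. Under a variation with
velocity $un$,
\begin{equation}
\label{var}
\delta\,d\mu=-2Hu\,d\mu,\qquad2\delta H=Lu,\qquad
\delta n_3=-\langle T,\nabla u\rangle .
\end{equation}
So the Euler--Lagrange equation is
$\frac12L\Psi_H+\dv(\Psi_vT)-2H\Psi=0$. Put
$\widetilde\Psi=\Psi-v\Psi_v$. On $S_H$ we multiply the equation by $n_3$
and use $Ln_3=0$ and $\dv T=2Hn_3$. The result is
$$
\dv\left(\tfrac12\widetilde\Psi_H\nabla n_3+\widetilde\Psi\,T\right)=0 .
$$
The flux of this field through each parallel $n_3=v$, $|v|<1$, is
therefore zero. By \eqref{dn3},
$$
|\nabla n_3|^2=\frac{k^2(1-n_3^2)}{16(H^2+\tau^2)},\qquad
\langle\nabla n_3,T\rangle=-\frac{kH(1-n_3^2)}{4(H^2+\tau^2)},
$$
and we obtain $k\widetilde\Psi_H=8H\widetilde\Psi$. Since
$\partial k/\partial H=8H$, there is a smooth function $C(v)$ such that
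$$
\Psi-v\Psi_v=C(v)\,(4H^2+\kappa-cv^2)\qquad\mbox{for }H\geq H_* .
$$
Setting $v=0$ gives $\Psi(H,0)=C(0)(4H^2+\kappa)$, so $C(0)>0$. Setting
$H=H_*$ gives $\Psi_{vv}(H_*,0)=2cC(0)$. Consequently, for some constants
$a_0$ and $a_1$,
\begin{equation}
\label{taylor}
\Psi=C(0)(4H^2+\kappa+cv^2)+(a_0+a_1H)v+O\left((|H-H_*|+|v|)^3\right).
\end{equation}

b) Let $H$ decrease to $H_*$, keeping a point of the equator of $S_H$
fixed. Since $Q=0$ and $H_*+i\tau\neq0$, the second fundamental forms
stay bounded. By \eqref{dn3},
$|\nabla n_3|\leq\mathrm{const}\cdot(4H^2+\kappa+n_3^2)$, so $n_3\to0$
within any bounded intrinsic distance of the equator. Hence a subsequence
of the spheres converges smoothly on bounded intrinsic discs to a
complete vertical cylinder $\Sigma$ of mean curvature $H_*$. This
cylinder lies over a line or a horocycle and is isometric to the flat
plane.

The second variation of $\int\Psi\,d\mu$ is nonnegative on the spheres.
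It is therefore nonnegative for all compactly supported variations of
$\Sigma$. Such variations do not change $\int n_3\,d\mu$, the integral of
a closed form, nor $\int2Hn_3\,d\mu=\int\dv T\,d\mu$. By \eqref{taylor},
the second variation of $E$ on $\Sigma$ must be nonnegative as well. This
contradicts Proposition \ref{propA} in \S\ref{sec7}, and the theorem is
proved.

\section{Final remarks and open questions}
\label{sec6}

Four questions on the functional $E$ were raised in \cite[\S5]{BT07}.
They concern a lower bound, the minima among spheres, an integral formula
for general surfaces, and the minima in each genus. For $S^2\times\R$ and
null-homologous surfaces they are answered by Theorem \ref{thm1}, its
corollary, and formulas \eqref{main} and \eqref{CL}. For $\nil$, Theorems
\ref{thm3} and \ref{thm4} show that the role of the Willmore functional
passes from $E$ to $F$. In view of \cite{EM}, the minima of $F$ in $\nil$
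are precisely the isoperimetric surfaces.

We have not settled the following problems:
\begin{enumerate}
\item
to decide whether, in a Berger sphere with $\kappa>4\tau^2$, every closed
surface satisfies $E\geq\min(\pi,\pi^2|\tau|/\sqrt\kappa)$;

\item
to decide whether a Berger sphere with $\kappa<4\tau^2$ carries a
functional with $\Psi_{HH}>0$ that is minimized by all cmc spheres;

\item
to find an analog of $F$ for $\mathrm{Sol}$ and for the other spaces with
three-dimensional isometry group.
\end{enumerate}

\section{Appendix. The second variation of $E$ on the limit cylinder}
\label{sec7}

Let $\Sigma$ be the cylinder from the proof of Theorem \ref{thm4}. Take
Euclidean coordinates $x_1,x_2$ on it with $\partial/\partial x_2=\xi$,
and denote the derivatives of $u$ by subscripts. By \eqref{structure} and
\eqref{P},
$$
S_{11}=2H_*,\qquad S_{22}=0,\qquad S_{12}=\pm\tau,\qquad P=0 .
$$

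\begin{proposition}
\label{propA}
For a compactly supported variation of $\Sigma$ with velocity $un$,
$$
16\,\delta^2E=\int_\Sigma\left(2(\Delta u)^2-8(H_*u_1+S_{12}u_2)^2\right)d\mu .
$$
This quadratic form takes negative values.
\end{proposition}

{\it Proof.} Since $\kappa=-4H_*^2$, the integrand of $16E$ is
$$
4(H-H_*)^2+cn_3^2+8H_*(H-H_*).
$$
By \eqref{var}, the first two terms contribute
$\int(2(\Delta u)^2+2cu_2^2)\,d\mu$.

On an arbitrary surface the first variation of $\int(H-H_*)\,d\mu$ equals
$$
\int\left(\tfrac12P-2H(H-H_*)\right)u\,d\mu,
$$
and the expression in brackets vanishes on $\Sigma$. By \eqref{P}, on
$\Sigma$ we have $\delta P=8H_*\delta H-2\delta K$. The flat metric varies
by $-2uS$, so $\delta K=2H_*\Delta u-\sum S_{ij}u_{ij}$. Therefore
$$
\delta^2\!\int(H-H_*)\,d\mu=\int u\,(2H_*\delta H-\delta K)\,d\mu
=\int\left(H_*(u_2^2-u_1^2)-2S_{12}u_1u_2\right)d\mu .
$$
Adding the contributions and using $2c+8H_*^2=-8S_{12}^2$, we obtain the
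formula.

Finally, replace a nonzero $u(x)$ by $u(x/R)$ and let $R\to\infty$. The
integral of the first term tends to zero. The integral of the second term
does not change, and it is negative because $(H_*,\tau)\neq(0,0)$. This
proves the proposition.

\begin{thebibliography}{99}

\bibitem{AR04}
U. Abresch, H. Rosenberg, A Hopf differential for constant mean curvature
surfaces in $S^2\times\R$ and $H^2\times\R$, Acta Math. {\bf 193} (2004),
141--174.

\bibitem{AR05}
U. Abresch, H. Rosenberg, Generalized Hopf differentials, Mat. Contemp.
{\bf 28} (2005), 1--28.

\bibitem{AlR}
H. Alencar, H. Rosenberg, Only constant mean curvature surfaces in
$E(\kappa,\tau)$, $\tau\neq0$, have a holomorphic original
Abresch--Rosenberg differential, arXiv:2610.41197.

\bibitem{B}
D.A. Berdinsky, On some generalization of the Willmore functional for
surfaces in $\widetilde{SL}_2$, Siberian Electronic Math. Reports {\bf 7}
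(2010), 140--145.

\bibitem{BT05}
D.A. Berdinsky, I.A. Taimanov, Surfaces in three-dimensional Lie groups,
Siberian Math. J. {\bf 46} (2005), 1005--1019.

\bibitem{BT07}
D.A. Berdinsky, I.A. Taimanov, Surfaces of revolution in the Heisenberg
group and the spectral generalization of the Willmore functional,
Siberian Math. J. {\bf 48} (2007), 395--407.

\bibitem{BV}
D. Berdinsky, Y. Vyatkin, Willmore-like functionals for surfaces in
3-dimensional Thurston geometries, arXiv:1410.8669.

\bibitem{CL}
S.S. Chern, R.K. Lashof, On the total curvature of immersed manifolds II,
Michigan Math. J. {\bf 5} (1958), 5--12.

\bibitem{D}
B. Daniel, Isometric immersions into 3-dimensional homogeneous manifolds,
Comment. Math. Helv. {\bf 82} (2007), 87--131.

\bibitem{EM}
J.M. Espinar, P. Mira, The isoperimetric problem in the Riemannian
Heisenberg 3-space, arXiv:2611.08309.

\bibitem{FM}
I. Fern\'andez, P. Mira, A characterization of constant mean curvature
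surfaces in homogeneous 3-manifolds, Differential Geom. Appl. {\bf 25}
(2007), 281--289.

\bibitem{He}
E. Heinz, \"Uber Fl\"achen mit eineindeutiger Projektion auf eine Ebene,
deren Kr\"ummungen durch Ungleichungen eingeschr\"ankt sind, Math. Ann.
{\bf 129} (1955), 451--454.

\bibitem{LR}
M.L. Leite, J. Ripoll, On quadratic differentials and twisted normal maps
of surfaces in $S^2\times\R$ and $H^2\times\R$, Results Math. {\bf 60}
(2011), 351--360.

\bibitem{MW}
Mean width and the Minkowski inequality for closed embedded surfaces,
preprint, arXiv:2612.11337.

\bibitem{RR}
A.K. Ramos, J.B. Ripoll, An extension of Ruh--Vilms Theorem for
hypersurfaces in symmetric spaces and some applications, arXiv:1308.4034.

\bibitem{Ros}
A. Ros, The Willmore conjecture in the real projective space, Math. Res.
Lett. {\bf 6} (1999), 487--493.

\bibitem{S}
S. Smale, A classification of immersions of the two-sphere, Trans. Amer.
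Math. Soc. {\bf 90} (1959), 281--290.

\bibitem{T}
I.A. Taimanov, Surfaces in three-dimensional Lie groups in terms of
spinors, arXiv:0712.4139.

\bibitem{Tor}
F. Torralbo, Rotationally invariant constant mean curvature surfaces in
homogeneous 3-manifolds, Differential Geom. Appl. {\bf 28} (2010),
593--607.

\end{thebibliography}

\end{document}
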